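# A three-source proof of the Paterson–Stinson theorem on optimal AMD codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paterson and Stinson proved that no nontrivial strong algebraic manipulation detection (AMD) code with at least three sources is both R-optimal and G-optimal. We prove this directly from the definitions. The proof examines three sources and one shift. It does not pass through difference families or use the multiset identity on which the earlier elementary proofs rest. It also gives a stronger conclusion, a quantitative bound, and an extension to non-abelian groups.

## 1. The theorem and its earlier proofs

Let $G$ be an abelian group of order $n$. A *strong AMD code* has $m\ge2$ sources $1,\dots,m$. Source $s$ is encoded as a random element of a set $A_s\subseteq G$, according to an arbitrary distribution $p_s$. The sets $A_s$ are nonempty and pairwise disjoint. The code is *$k$-uniform* if they all have size $k$. Put
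$$B_s=\bigcup_{t\ne s}A_t .$$

An adversary who knows $s$ chooses a shift $d\neq0$, and wins if adding $d$ moves the encoding into $B_s$. Write
$$w_s(d)=\sum_{x\in A_s,\ x+d\in B_s}p_s(x),\qquad \epsilon_s=\max_{d\ne0}w_s(d),\qquad \hat\epsilon=\max_s\epsilon_s .$$
Guessing the encoding and choosing a random shift give, respectively,
$$\epsilon_s\ge \frac1{|A_s|},\qquad \epsilon_s\ge\frac{|B_s|}{n-1}. \tag{1}$$
Both bounds are reproved in Section 2. A source is *G-optimal* if it attains the first bound and *R-optimal* if it attains the second. A code is G-optimal, or R-optimal, if all its sources are.

Disjoint $k$-sets $A_1,\dots,A_m$ form an *$(n,m,k,1)$-strong external difference family* (SEDF) if, for each $s$, every nonzero element has exactly one expression $a-b$ with $a\in A_s$ and $b\in B_s$.

The main result of [PS] determines when both bounds in (1) can be attained. It appears there in three forms, as Theorems 4.13, 4.14 and 2.3 of the arXiv version. We prove all three.

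**Theorem 1 (Paterson–Stinson).**

**(a)** No strong AMD code with $m\ge3$ and $\hat\epsilon<1$ is both R-optimal and G-optimal.

**(b)** A $k$-uniform strong AMD code with $\hat\epsilon^{\,2}=\frac{m-1}{n-1}<1$ exists if and only if $m=2$, $n=k^2+1$ and $k\ge2$.

**(c)** An $(n,m,k,1)$-SEDF exists if and only if either $m=2$ and $n=k^2+1$, or $k=1$ and $m=n$.

The condition $k\ge 2$ in (b) is implicit in [PS].

### Earlier proofs

The proof of (a) in [PS] has four steps.

1. Characterize G-optimal and R-optimal codes by two kinds of generalized difference family (their Theorems 4.9, 4.11 and 4.12). Combine the characterizations to obtain an exact multiset equation for each source.
2. Solve a quadratic equation to show that the sets $A_s$ have equal size.
3. Add the $m$ multiset equations and subtract the differences involving $A_1$. This shows that the differences between distinct sets among $A_2,\dots,A_m$ cover each nonzero element exactly $m-2$ times.
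4. Obtain a contradiction by rewriting $u-v=x-y$ as $u-x=v-y$.

Lu, Niu and Cao [LNC, Lemma 4.1] carry out steps 3 and 4 for sets of unequal sizes, which makes step 2 unnecessary. Steps 1, 3 and 4 together are the simplest earlier proof I know.

Huczynska and Paterson [HP] extend the count in step 3 to higher multiplicities. Martin and Stinson [MS] and Jedwab and Li [JL] prove other nonexistence results using characters.

### What is new

The earlier argument uses both optimality conditions at every source, which is $2m$ hypotheses. We use three of them.

**Theorem 2.** If source 1 is G-optimal and sources 2 and 3 are R-optimal, then $|A_1|=1$.

Nothing is assumed about the other sources, or about the distributions $p_2$ and $p_3$.

The rearrangement in step 4 is kept, and is due to Paterson and Stinson. So are the guessing and averaging observations that open Section 2, which are all that remains of step 1. Steps 2 and 3 disappear. From R-optimality we need only that every shift has *some* chance of winning, and two such wins replace the count over the whole family. The earlier combinatorial lemma was already short, so the saving lies in the intermediate results and hypotheses that are no longer needed.

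Section 2 is the complete proof. Section 3 contains extensions that I have not found in the literature. They are not needed for Theorem 1.

## 2. The proof

**Guessing.** Each $x\in A_s$ is moved into $B_s$ by some shift, so $p_s(x)\le\epsilon_s$. Summing over $x$ gives the first bound in (1), with equality only if every $p_s(x)$ equals $\epsilon_s$. Hence a G-optimal source satisfies:

> **(U)** No shift moves two elements of $A_s$ into $B_s$.

**Averaging.** Each $x\in A_s$ is moved into $B_s$ by exactly $|B_s|$ shifts, so $w_s$ has mean $|B_s|/(n-1)>0$ over the nonzero shifts. This gives the second bound in (1), with equality only if $w_s$ is constant. Hence an R-optimal source satisfies:

> **(E)** Every nonzero shift moves some element of $A_s$ into $B_s$.

**Lemma.** *If source 1 satisfies* (U) *and sources 2 and 3 satisfy* (E)*, then $|A_1|=1$.*

*Proof.* Suppose $x$ and $x+d$ are distinct elements of $A_1$. For $j=2,3$, choose $u_j\in A_j$ with $u_j+d\in B_j$.

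- If some $u_j+d$ lies in $B_1$, then the shift $u_j-x$ moves both $x$ and $x+d$ into $B_1$.
- Otherwise $u_2+d$ and $u_3+d$ both lie in $A_1$, and the shift $-d$ moves both into $B_1$.

Either case contradicts (U). ∎

This proves Theorem 2. It also proves Theorem 1(a), because $|A_1|=1$ gives $\hat\epsilon=1$ by (1).

The other two forms follow by computing parameters and giving the examples from [PS].

*Proof of Theorem 1(c).* Every set in an SEDF satisfies (U) and (E), so the Lemma gives $m=2$ or $k=1$. Counting the pairs in $A_1\times B_1$ gives $n-1=(m-1)k^2$, which determines $n$ in both cases.

Conversely, for $k=1$ take all singletons of $\mathbb Z_n$. For $m=2$ take
$$A_1=\{0,1,\dots,k-1\},\qquad A_2=\{k,2k,\dots,k^2\}\qquad\text{in }\mathbb Z_{k^2+1}. \tag{2}$$
The differences $jk-i$, for $1\le j\le k$ and $0\le i<k$, cover each nonzero element once, and so do their negatives. ∎

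*Proof of Theorem 1(b).* Multiplying the bounds (1) gives $\hat\epsilon^{\,2}\ge\epsilon_s^2\ge\frac{m-1}{n-1}$ for every $s$. Equality therefore makes the code both R-optimal and G-optimal, and (a) gives $m=2$. Then $\hat\epsilon=1/k=k/(n-1)<1$, so $n=k^2+1$ and $k\ge2$. Conversely, the sets (2) with uniform distributions give $\hat\epsilon=1/k$. ∎

## 3. Extensions

### 3.1. A quantitative form

For a $k$-uniform G-optimal code, (1) gives $n\ge(m-1)k^2+1$. Theorem 1 says that this inequality is strict when $m\ge3$ and $k\ge2$. The reasoning in the Lemma needs no exact difference equations, so it also measures the gap.

**Theorem 3.** Every $k$-uniform G-optimal code satisfies
$$n\ge(m-1)k^2+1+(m-2)(k-1).$$
If $m$ is odd, then also $n\ge mk^2$. The latter bound is attained whenever $k$ is a prime power and $m\le k+1$.

*Proof.* For each $s$, fix $x_s\in A_s$ and let $D_s=(A_s-x_s)\setminus\{0\}$. As in the first case of the Lemma, no $d\in D_s$ is a difference of two elements of $B_s$. In particular the sets $D_s$ are pairwise disjoint, and their union has size $m(k-1)$.

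There are $m(m-1)k^2$ ordered pairs $(u,u+d)$ of encodings of different sources. By (U), each $d\ne0$ accounts for at most $m$ of them. If $d\in D_s$, every such pair starts or ends in $A_s$. Applying (U) to $d$ and $-d$ shows that there are then at most two. Thus
$$m(m-1)k^2\le m(n-1)-(m-2)\,m(k-1),$$
which is the first bound.

For the second, consider the $\binom m2k^2$ unordered pairs of encodings of different sources. Two distinct pairs with the same sum cannot involve a common source $s$. Indeed, if $x+u=y+v$ with $x\ne y$ in $A_s$ and $u,v\in B_s$, then the shift $v-x=u-y$ violates (U). So each sum occurs at most $\lfloor m/2\rfloor$ times. For odd $m$ this gives $\binom m2k^2\le n(m-1)/2$, that is, $n\ge mk^2$.

For equality, use a variant of the familiar encoding $s\mapsto(s,r,sr)$ of [CPS]. Take distinct one-dimensional subspaces $L_s$ of $\mathbb F_k^2$, indexed by $s\in\mathbb Z_m$. Encode $s$ uniformly in
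$$A_s=L_s\times\{s\}\subseteq\mathbb F_k^2\times\mathbb Z_m .$$
A shift $(z,0)$ never wins. A shift $(z,j)$ with $j\ne0$ wins from exactly one element of $A_s$, because the lines $L_s+z$ and $L_{s+j}$ meet in exactly one point. Hence $\epsilon_s=1/k$ for every $s$. ∎

### 3.2. Non-abelian groups

Huczynska, Jefferson and Nepšinská [HJN] define SEDFs in arbitrary finite groups. They note in their Section 4 that the proof of Theorem 1(c) relies on commutativity. That assumption can be removed.

The extra ingredient is the known fact that the two factors of a near-factorization commute. It goes back to Bridges and Ryser [BR]; see also [KLS, §3.2]. We include its proof.

**Theorem 4.** Let $A_1,\dots,A_m$, with $m\ge3$, be disjoint nonempty subsets of any finite group $G$. Suppose that, for each $s$, every nonidentity element has exactly one expression $ab^{-1}$ with $a\in A_s$ and $b\in B_s$. Then every $A_s$ is a singleton. Consequently Theorem 1(c) remains true when non-abelian groups are allowed.

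*Proof.* In the group algebra $\mathbb Q[G]$, put
$$\alpha=\sum_{a\in A_s}a,\qquad \beta=\sum_{b\in B_s}b^{-1},\qquad \sigma=\sum_{g\in G}g .$$
The hypothesis says that $\alpha\beta=\sigma-1$. This element is central and has inverse $\sigma/(n-1)-1$, where $n=|G|$. Since the algebra is finite-dimensional, $\alpha$ is invertible, and
$$\beta\alpha=\alpha^{-1}(\alpha\beta)\alpha=\sigma-1 .$$
So every nonidentity element also has exactly one expression $b^{-1}a$ with $a\in A_s$ and $b\in B_s$.

Now repeat the proof of the Lemma. Suppose $x$ and $xd$ are distinct elements of $A_1$. For $j=2,3$, writing $d^{-1}=b^{-1}u_j$ gives $u_j\in A_j$ with $u_jd\in B_j$.

- If some $u_jd$ lies in $B_1$, then $xu_j^{-1}=(xd)(u_jd)^{-1}$ has two expressions $ab^{-1}$ for $s=1$.
- Otherwise $u_2d,u_3d\in A_1$, and $d=u_2^{-1}(u_2d)=u_3^{-1}(u_3d)$ has two expressions $b^{-1}a$ for $s=1$.

Both are impossible. Hence $|A_1|=1$, and by symmetry every $A_s$ is a singleton. The count $n-1=(m-1)k^2$ holds in any finite group, so the last assertion follows as before. ∎

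## References

[BR] W. G. Bridges and H. J. Ryser, Combinatorial designs and related systems, *J. Algebra* 13 (1969), 432–446.

[CPS] S. Cabello, C. Padró and G. Sáez, Secret sharing schemes with detection of cheaters for a general access structure, *Des. Codes Cryptogr.* 25 (2002), 175–188.

[HJN] S. Huczynska, C. Jefferson and S. Nepšinská, Strong external difference families in abelian and non-abelian groups, arXiv:1908.03533.

[HP] S. Huczynska and M. B. Paterson, Existence and non-existence results for strong external difference families, *Discrete Math.* 341 (2018), 87–95.

[JL] J. Jedwab and S. Li, Construction and nonexistence of strong external difference families, arXiv:1701.05705.

[KLS] D. L. Kreher, S. Li and D. R. Stinson, The theory of $(\lambda,\mu)$-fold factorizations of groups, arXiv:2610.15826.

[LNC] X. Lu, X. Niu and H. Cao, Some results on generalized strong external difference families, arXiv:1709.02952.

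[MS] W. J. Martin and D. R. Stinson, Some nonexistence results for strong external difference families using character theory, *Bull. Inst. Combin. Appl.* 80 (2017), 79–92.

[PS] M. B. Paterson and D. R. Stinson, Combinatorial characterizations of algebraic manipulation detection codes involving generalized difference families, *Discrete Math.* 339 (2016), 2891–2906; arXiv:1506.02711.
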